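\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bL}{\tilde{\Lambda}_\e}
\newcommand{\bG}{\tilde{\Gamma}_\e}

\title[A short proof of convergence of the bulk free boundary]{A short proof of convergence of the bulk free boundary in an oscillatory obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abedin and Feldman on the rate of convergence of the bulk free boundary for a periodically perturbed obstacle. A periodization argument and the maximum principle in one lattice cube show that the bulk and unperturbed contact sets coincide outside a thin layer. Both Hausdorff estimates follow from this. The properties of regular points that we need are proved from the definition.
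\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth bounded domain $U\subset\R^n$ and a function $\varphi_0\in C^2(U)\cap C(\overline U)$ with $\max\varphi_0>0$ and $\varphi_0<0$ on $\partial U$. We write $f:=-\Delta\varphi_0$ and assume that $\lambda\le f\le\lambda^{-1}$ for some $\lambda\in(0,1]$. Given $p\in\R$ and a continuous $\Z^n$-periodic function $\psi\not\equiv0$ with values in $[-1,0]$, set
\[
\varphi_\e(x):=\varphi_0(x)+\e^p\psi(x/\e)\qquad(\e>0).
\]
For $\e\ge0$, the solution of the obstacle problem is
\begin{equation}\label{e.OP}
u_\e:=\min\{v:\ \Delta v\le0\text{ and }v\ge\varphi_\e\text{ in }U,\ v\ge0\text{ on }\partial U\}.
\end{equation}
Its contact set is $\Lambda_\e:=\{u_\e=\varphi_\e\}\cap U$, and $\Omega_\e:=U\setminus\Lambda_\e$. It is classical that $u_\e$ is continuous in $\overline U$, zero on $\partial U$ and harmonic in $\Omega_\e$. The height function $w_\e:=u_\e-\varphi_0$ therefore satisfies
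\begin{equation}\label{e.height}
\Delta w_\e\le f\ \text{ in }U,\qquad \Delta w_\e=f\ \text{ in }\Omega_\e,\qquad w_\e>0\ \text{ on }\partial U.
\end{equation}
The set $\Lambda_0=\{w_0=0\}$ is a nonempty compact subset of $U$, and $\Gamma_0:=\partial\Lambda_0$ is the unperturbed free boundary.

For $\e>0$ the membrane may touch the obstacle only near the peaks of $\psi$, so $\partial\Lambda_\e$ need not be close to $\Gamma_0$. Abedin and Feldman \cite{AF} remedy this by coarsening $\Lambda_\e$ at a scale determined by the corrector
\begin{equation}\label{e.corrector}
\chi_\mu:=\min\{v:\ v\text{ is $\Z^n$-periodic},\ \Delta v\le\mu\text{ and }v\ge\psi\text{ in }\R^n\},\qquad\mu>0.
\end{equation}

\begin{definition}[\cite{AF}]
With $\mathcal E(\mu):=-\inf\chi_\mu$, put
\[
\rr=\rr(\e):=\big(\e^p\,\mathcal E(\lambda^{-1}\e^{2-p})\big)^{1/2},\qquad \ell:=4(2n/\lambda)^{1/2}\,\rr .
\]
A \emph{lattice cube} is a set $\ell(k+[0,1]^n)$ with $k\in\Z^n$. The lattice cubes that meet $\Lambda_\e$ make up the \emph{bulk contact set} $\bL$, and $\bG:=\partial\bL\cap U$ is the \emph{bulk free boundary}.
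\end{definition}

We use Caffarelli's notion of regular point \cite{Caf98} in its usual blow-up form; see \cite[Definition 7.1]{Figalli}.

\begin{definition}\label{d.regular}
A point $x\in\Gamma_0$ is \emph{regular} if, for some unit vector $e$ and along some sequence $\rho\to0$, the rescalings
\[
W_{x,\rho}(y):=\frac{w_0(x+\rho y)}{f(x)\rho^2}
\]
converge uniformly in $B_1$ to $\frac12(y\cdot e)_+^2$.
\end{definition}

The result we reprove is the main theorem of \cite{AF}.

\begin{theorem}\label{t.main}
Suppose that every point of $\Gamma_0$ is regular. There is $C\ge1$, depending only on $n$, $\lambda$ and the unperturbed problem, such that for every $0<\e\le1$
\[
d_H(\Lambda_0,\bL)\le C\rr(\e)\qquad\text{and}\qquad d_H(\Gamma_0,\bG)\le C\rr(\e).
\]
\end{theorem}

\begin{remark}
If $\rr$ is large, a single cube may cover $U$, and then $\bG$ is empty. The statement thus needs a convention, here as in \cite{AF}, and we read the distance to an empty set as $\operatorname{diam}U$. The proof shows that both bulk sets are nonempty when $\rr$ is below a threshold fixed by the unperturbed problem.
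\end{remark}

The argument in \cite{AF} first compares $w_\e$ with the corrector, using the equation that the corrector solves. It then proves a non-degeneracy estimate for $w_\e$ at all scales above $\rr$, transfers it to points of $\bG$, and bounds the distances in four separate cases. Here the corrector enters only through its definition, and the equation for $w_\e$ in $\Omega_\e$ is used once, inside one cube (Section \ref{s.cubes}). The four cases are replaced by the observation that $\bL$ and $\Lambda_0$ agree away from $\Gamma_0$ (Section \ref{s.distance}).

Those two sections are the whole proof for a reader who grants the properties of $w_0$ listed in \cite[Section 4]{AF}. In that paper the properties are quoted from the regularity theory of the obstacle problem. In Section \ref{s.regular} we derive what we need from Definition \ref{d.regular}, using the maximum principle and interior estimates for the Laplacian. As a result, the proof uses neither Caffarelli's regularity theorem, nor the $C^{1,1}$ estimate, nor H\"older continuity of $f$.

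\subsection{Literature}
The closest work is \cite{AF}, which quantifies results of Codegone and Rodrigues \cite{CR}. We cite it with the numbering of the arXiv version. The estimate in Lemma \ref{l.height} is \cite[Proposition 3.2]{AF}, with a different proof. The quadratic barrier in Lemma \ref{l.cubes} and the use of quadratic growth and density in Section \ref{s.distance} also come from that paper. Locating a free boundary by means of an $L^\infty$ bound and non-degeneracy goes back to Caffarelli \cite{Caf81}, Brezzi and Caffarelli \cite{BC} and Nochetto \cite{Nochetto}. Taking a minimum over lattice translates is a familiar device in periodic problems; compare \cite{CL}.

We claim no novelty for the conclusions of Section \ref{s.regular}. They belong to the theory of Caffarelli \cite{Caf98}, which Blank \cite{Blank} extended to continuous $f$. Our proof follows the linearization method of Savin \cite{Savin} and De Silva \cite{DeSilva}. For related iterations in obstacle problems, see Savin and Yu \cite{SY} and Aleksanyan and Kuusi \cite{AK}.

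\section{$L^\infty$ Estimate and Lattice Cubes}\label{s.cubes}

The two lemmas below contain everything we need about the oscillatory problem. They require no regularity of $\Gamma_0$.

\begin{lemma}\label{l.height}
We have $w_0-\rr^2\le w_\e\le w_0$ in $U$.
\end{lemma}

\begin{proof}
Since $\varphi_\e\le\varphi_0$, the definition \eqref{e.OP} gives $u_\e\le u_0$.

For the other bound, let $v:=\min\{w_\e,0\}$ in $U$ and $v:=0$ elsewhere. By \eqref{e.height}, $v$ has compact support in $U$. A finite minimum of supersolutions is a supersolution, so $\Delta v\le\lambda^{-1}$ in $\R^n$. Also $v\ge\e^p\psi(\cdot/\e)$, because $\psi\le0$. Now periodize:
\[
V(y):=\e^{-p}\min_{k\in\Z^n}v(\e y+\e k).
\]
Locally only finitely many of the translates are nonzero, so $V$ is admissible in \eqref{e.corrector} with $\mu=\lambda^{-1}\e^{2-p}$. Hence $V\ge-\mathcal E(\mu)$, and $w_\e\ge v\ge-\rr^2$ in $U$. This says that $u_\e+\rr^2$ is admissible in the problem defining $u_0$, so $u_0\le u_\e+\rr^2$.
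\end{proof}

\begin{lemma}\label{l.cubes}
Every lattice cube contained in $\Lambda_0$ meets $\Lambda_\e$, and $\Lambda_\e\subset\{w_0\le\rr^2\}$.
\end{lemma}

\begin{proof}
Let $Q\subset\Lambda_0$ be a lattice cube with center $z$. Lemma \ref{l.height} gives $-\rr^2\le w_\e\le0$ in $Q$. If $Q$ missed $\Lambda_\e$, then $w_\e-\frac{\lambda}{2n}|x-z|^2$ would be subharmonic in $B_{\ell/2}(z)\subset Q$. This would force $w_\e(z)\le-\frac{\lambda}{2n}(\ell/2)^2=-4\rr^2$, a contradiction.

On $\Lambda_\e$ we have $w_\e=\e^p\psi(\cdot/\e)\le0$, so $w_0\le\rr^2$ there by Lemma \ref{l.height}.
\end{proof}

\section{Distance Estimates for the Bulk Sets}\label{s.distance}

The hypothesis on $\Gamma_0$ enters through the next statement, which concerns only the unperturbed problem and is proved in Section \ref{s.regular}.

\begin{proposition}\label{p.regular}
If every point of $\Gamma_0$ is regular, there are $c\in(0,1)$ and $0<\rho_0<d(\Gamma_0,\partial U)$ such that:
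\begin{enumerate}[label=\textup{(\alph*)}]
\item $w_0(x)\ge c^2d(x,\Lambda_0)^2$ for all $x\in U$;
\item for $x\in\Gamma_0$ and $0<\rho\le\rho_0$, each of the sets $B_\rho(x)\cap\Lambda_0$ and $B_\rho(x)\cap\Omega_0$ contains a ball of radius $c\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.main}]
Put $t:=\sqrt n\,\ell+\rr/c$ and $\rho:=2t/c$. Both are fixed multiples of $\rr$. If $\rho>\rho_0$, then $\rr$ is bounded below and both distances are at most $\operatorname{diam}U+\sqrt n\,\ell\le C\rr$. So assume $\rho\le\rho_0$. Then the closed layer $N:=\{x:d(x,\Gamma_0)\le t\}$ lies in $U$. We claim that
\begin{equation}\label{e.agree}
\bL\setminus N=\Lambda_0\setminus N.
\end{equation}
If $x\in\Lambda_0\setminus N$, a lattice cube containing $x$ has diameter less than $t$. It misses $\Gamma_0$ and so lies in $\Lambda_0$, and Lemma \ref{l.cubes} gives $x\in\bL$. Conversely, any $x\in\bL$ is within $\sqrt n\,\ell$ of a point of $\Lambda_\e$. By Lemma \ref{l.cubes} and (a), that point is within $\rr/c$ of $\Lambda_0$. Thus $x\in\Lambda_0\cup N$, and \eqref{e.agree} follows.

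By \eqref{e.agree}, $\bL$ has no boundary points outside $N$, so $\bG=\partial\bL\subset N$. On the other hand, for $x\in\Gamma_0$ the centers of the two balls in (b) lie outside $N$, since $c\rho>t$. By \eqref{e.agree}, exactly one of them belongs to $\bL$. The segment joining them therefore meets $\bG$, and it lies in $B_\rho(x)$. Hence $d_H(\Gamma_0,\bG)\le\rho$.

Finally, a point belonging to just one of $\Lambda_0$ and $\bL$ lies in $N$. It is then within $t$ of $\Gamma_0\subset\Lambda_0$ and within $t+\rho$ of $\bG\subset\bL$. Hence $d_H(\Lambda_0,\bL)\le t+\rho$.
\end{proof}

\begin{remark}
Proposition \ref{p.regular} asks for no more than properties (i)--(iii) of \cite[Section 4]{AF}. Part (a) is (ii), and the ball in $\Lambda_0$ is given by (iii). For the ball in $\Omega_0$, classical non-degeneracy yields $z\in\overline B_{\rho/2}(x)$ with $w_0(z)\ge\lambda\rho^2/(8n)$, while the bound $|D^2w_0|\le M$ in (i) gives $w_0(z)\le\frac M2d(z,\Lambda_0)^2$.
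\end{remark}

\section{Flatness at Regular Points}\label{s.regular}

To make the paper self-contained, we now prove Proposition \ref{p.regular}. The point is that closeness to a half-space solution at one scale persists at all smaller scales. By a \emph{half-space solution} we mean $P(y)=\frac12(y\cdot e-a)_+^2$ with $|e|=1$ and $a\in\R$.

\begin{definition}
Let $0<\eta<1/(4n)$. A nonnegative $W\in C(\overline B_1)$ with $0\in\partial\{W>0\}$ is \emph{$\eta$-flat} if, for some half-space solution $P$,
\[
|W-P|\le\eta\ \text{ and }\ \Delta W\le1+\eta^2\ \text{ in }B_1,\qquad \Delta W\ge1-\eta^2\ \text{ in }B_1\cap\{W>0\}.
\]
\end{definition}

\begin{lemma}\label{l.slab}
Let $W$ be $\eta$-flat and $\sigma:=2\sqrt{n\eta}$. Then $|a|\le\sigma$, and in $B_{1-\sigma}$
\[
W=0\ \text{ where }y\cdot e\le-2\sigma,\qquad W\ge\eta\ \text{ where }y\cdot e\ge2\sigma .
\]
\end{lemma}

\begin{proof}
Where $y\cdot e\ge a+\sigma$ we have $W\ge\frac12\sigma^2-\eta\ge\eta$. If $z\in B_{1-\sigma}$ and $z\cdot e\le a-\sigma$, then $W\le\eta=\sigma^2/(4n)$ in $\overline B_\sigma(z)$. So $W-|y-z|^2/(4n)$ is subharmonic in $B_\sigma(z)\cap\{W>0\}$ and nonpositive on the boundary of this set, which forces $W(z)=0$. Since $0\in\partial\{W>0\}$, these two facts give $|a|\le\sigma$, and the lemma follows.
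\end{proof}

\begin{lemma}\label{l.persist}
There are dimensional constants $\theta\in(0,1)$ and $\eta_0>0$ such that, if $W$ is $\eta$-flat with $\eta\le\eta_0$, then $\theta^{-2}W(\theta\,\cdot)$ is $\eta$-flat.
\end{lemma}

\begin{proof}
Choose $K=K(n)\ge2$ so that a harmonic function bounded by $1$ in $B_{1/2}$ differs from its second order Taylor polynomial at $0$ by at most $K|y|^3$ in $B_{1/4}$. Let $\theta:=1/(2K)$. It suffices to find a half-space solution within $\theta^2\eta$ of $W$ in $B_\theta$, since the other conditions are preserved by rescaling.

Suppose this fails for $\eta_k$-flat functions $W_k$ with $\eta_k\to0$. After a rotation, $P_k=\frac12(y_n-a_k)_+^2$. Put $\sigma_k:=2\sqrt{n\eta_k}$ and $v_k:=(W_k-P_k)/\eta_k$, so that $|v_k|\le1$. By Lemma \ref{l.slab}, for large $k$ we have, in $B_{7/8}$,
\begin{equation}\label{e.vk}
v_k=0\ \text{ where }y_n\le-2\sigma_k,\qquad|\Delta v_k|\le\eta_k\ \text{ where }y_n>2\sigma_k.
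\end{equation}
Moreover $\Delta|v_k|\ge-\eta_k$ in $\{v_k\neq0\}$, because $W_k>0$ where $v_k>0$ and $P_k>0$ where $v_k<0$.

Write $y=(y',y_n)$. Given $z=(z',-2\sigma_k)$ with $|z'|\le\frac12$, let $s:=y_n+2\sigma_k$ and consider
\[
b(y):=16\big(|y'-z'|^2+ns(1-s)\big)\qquad\text{in }H:=B_{1/4}(z)\cap\{s>0\}.
\]
Then $\Delta b=-32$ and $b\ge16|y-z|^2$ in $\overline H$, so $|v_k|\le b$ on $\partial H$. The maximum principle in $H\cap\{|v_k|>b\}$ shows that this set is empty. Taking $y'=z'$, and using $|v_k|\le1$ when $s\ge\frac14$, we obtain
\begin{equation}\label{e.barrier}
|v_k|\le16n\,(y_n+2\sigma_k)_+\qquad\text{in }B_{1/2}.
\end{equation}

By \eqref{e.vk}, \eqref{e.barrier} and interior gradient estimates, a subsequence of $v_k$ converges uniformly in $B_{1/2}$. The limit $v$ is continuous, zero for $y_n\le0$ and harmonic for $y_n>0$. The odd reflection of $v|_{\{y_n>0\}}$ is harmonic and bounded by $1$. Its second order Taylor polynomial is odd in $y_n$, so it equals $y_nL(y)$ with $L(y)=\alpha+\beta\cdot y'$. Thus $|v-(y_n)_+L|\le K\theta^3=\frac12\theta^2$ in $B_\theta$. The half-space solutions
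\[
\tilde P_k(y):=\frac{(y_n-a_k+\eta_kL(y))_+^2}{2(1+\eta_k^2|\beta|^2)}
\]
satisfy $\tilde P_k-P_k=\eta_k(y_n-a_k)_+L+O(\eta_k^2)$ in $B_1$, and $a_k\to0$. Hence $|W_k-\tilde P_k|\le(\frac12\theta^2+o(1))\eta_k$ in $B_\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.regular}]
Take $\eta:=1/(1024n)$, for which $\sigma=\frac1{16}$, and let $\eta':=\min\{\eta_0,\theta^2\eta\}$. Fix $x_0\in\Gamma_0$. By Definition \ref{d.regular}, \eqref{e.height} and the continuity of $f$ and $w_0$, there is $\rho_1>0$ such that $W_{x,\rho_1}$ is $\eta'$-flat for all $x\in\Gamma_0$ near $x_0$. By Lemma \ref{l.persist}, so is $W_{x,\theta^j\rho_1}$ for every $j\ge0$. Passing to an intermediate radius costs a factor of at most $\theta^{-2}$, so $W_{x,\rho}$ is $\eta$-flat for all $\rho\le\rho_1$.

Since $\Gamma_0$ is compact, there is $0<\rho_0<d(\Gamma_0,\partial U)$ such that $W_{x,\rho}$ is $\eta$-flat whenever $x\in\Gamma_0$ and $\rho\le\rho_0$. Lemma \ref{l.slab} then provides a unit vector $e=e(x,\rho)$ such that, in $B_{3/4}$,
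\begin{equation}\label{e.slab}
W_{x,\rho}=0\ \text{ where }y\cdot e\le-\tfrac18,\qquad W_{x,\rho}\ge\eta\ \text{ where }y\cdot e\ge\tfrac18 .
\end{equation}
The balls $B_{\rho/4}(x\pm\frac\rho2e)$ give (b) for any $c\le\frac14$.

For (a), let $z\in\Omega_0$ with $d:=d(z,\Lambda_0)\le\rho_0/4$, and let $x\in\Gamma_0$ be a nearest point. Take $\rho=4d$ and $\zeta:=(z-x)/\rho$. Then $W_{x,\rho}>0$ in $B_{1/4}(\zeta)\subset B_{1/2}$, so the first half of \eqref{e.slab} forces $\zeta\cdot e\ge\frac18$. The second half gives $w_0(z)\ge16\lambda\eta\,d^2$. The remaining points of $\Omega_0$ lie in the compact set $\{z\in\overline U:d(z,\Lambda_0)\ge\rho_0/4\}$, on which $w_0$ is continuous and positive. So (a) holds for $c$ small enough.
\end{proof}

\end{document}
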